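# Uniform vanishing of $S^1$-equivariant Rabinowitz–Floer homology in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frauenfelder and Schlenk proved that the $S^1$-equivariant Rabinowitz–Floer homology of a displaceable contact hypersurface vanishes. We show that in characteristic $p>0$ it vanishes uniformly: in every action window and at every stage of the Borel construction, every class dies under any action shift larger than $p$ times the displacement energy. There is no such bound in characteristic zero. For every Liouville domain with vanishing symplectic homology, the optimal constant is exactly $p$ times the non-equivariant symplectic homology capacity. We also prove that the mod $p$ equivariant capacities of every $2n$-dimensional Liouville domain are constant from index $n(p-1)+1$ on. This answers three questions of Çineli, Ginzburg and Gürel.

## 1. Introduction

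### Setting

Let $M$ be the completion of a Liouville domain. Let $X\subset M$ be compact, with displacement energy $e(X)\in[0,\infty]$. For real $a<b$, write $SH_N^{(a,b)}(X)$ for the $S^1$-equivariant symplectic homology of $X$ in the action window $(a,b)$, formed with the approximation $S^{2N+1}$ of $ES^1$. The case $N=0$ is the non-equivariant theory, and $N=\infty$ is the direct limit over $N$. Definitions are recalled in Section 2.

If $\Sigma=\partial V$ bounds a Liouville subdomain, then $SH_N^{(a,b)}(\Sigma)$ is the filtered equivariant **Rabinowitz–Floer homology** of $\Sigma$, in the Hamiltonian form of Cieliebak–Oancea [CO]. The groups of $V$ and $\Sigma$ do not depend on the ambient manifold [CO, §§5, 8]. Hypersurfaces in the exact convex manifolds of [FS] are therefore covered: complete a compact piece containing $V$ and the support of the displacing isotopy.

We use the Hamiltonian definition throughout, whereas [FS] uses the Lagrange multiplier functional. The two agree for $N=0$ [CFO] and are expected in [FS] to agree equivariantly. That comparison is neither used nor proved here.

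For $\ell\ge0$ there are shift maps
$$T_\ell:SH_N^{(a,b)}(X)\to SH_N^{(a+\ell,b+\ell)}(X).$$
We study three quantities, all depending on the coefficients.

* The **depth** $\beta_N(X)$ is the infimum of those $\ell$ for which $T_\ell=0$ for all $a<b$.
* The **capacity** $c(X)$ is the infimum of those $b>0$ for which the unit vanishes in $SH_0^{(a,b)}(X)$ for all $a<0$. For a Liouville domain $V$ this is the usual symplectic homology capacity. It is finite exactly when $SH(V)=0$.
* The **equivariant capacity** $c_k(V)$ is the infimum of the action levels at which $[V]\otimes[\mathbb{CP}^{k-1}]$ dies in equivariant symplectic homology. The sequence $c_k(V)$ is nondecreasing [GS]. For star-shaped domains and rational coefficients these are the Gutt–Hutchings capacities [GH].

### Previous results

Theorem A of Frauenfelder–Schlenk [FS] says that, over $\mathbb F_2$, the equivariant Rabinowitz–Floer homology of a displaceable $\Sigma$ vanishes. It extends the non-equivariant theorem of [CF]. By Bourgeois–Oancea [BO] and Cieliebak–Oancea [CO], the Hamiltonian version vanishes as soon as $SH(V)=0$, a condition that follows from displaceability by Ritter [R]. These statements take the limit in $N$ last and give no uniformity in $N$.

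Kang [K] and Ginzburg–Shon [GS] proved quantitative non-equivariant versions. In particular $\beta_0(V)=c(V)$, an observation that [GS] attributes to Irie. Equivariantly, these methods give bounds that grow linearly: $\beta_N(V)\le(N+1)c(V)$ and $c_k(V)\le k\,c(V)$.

Çineli–Ginzburg–Gürel [CGG, Theorem A] recently proved that in characteristic $p$ the sequence $c_k(V)$ is bounded for Liouville domains $V\subset\mathbb R^{2n}$. In [CGG, §1.2.1] they ask:

1. Does the sequence always stabilize?
2. Is its supremum the action of a $p$-fold iterated orbit?
3. Does boundedness hold beyond domains in $\mathbb R^{2n}$?

They computed the sequence for ellipsoids, and Deutsch [D] computed it for convex toric domains. These results concern only the classes $[V]\otimes[\mathbb{CP}^{k-1}]$.

### New results

Unless stated otherwise, coefficients lie in a field $\mathbb F$ of characteristic $p>0$. We make no assumptions on Chern classes or on nondegeneracy.

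**Theorem 1 (uniform vanishing).** *For every compact $X\subset M$ and every $0\le N\le\infty$,*
$$\beta_N(X)\le p\,c(X)\le p\,e(X).$$

With the coefficients of [FS], every shift by more than $2e(\Sigma)$ therefore annihilates filtered equivariant Rabinowitz–Floer homology.

**Theorem 2 (the exact constant).** *Let $V$ be a connected Liouville domain of dimension $2n$. Put $\Sigma=\partial V$ and $\nu=n(p-1)$.*

*(a) We have $c_k(V)\le p\,c(V)$ for all $k$, and*
$$c_k(V)=p\,c(V)\qquad\text{for all }k>\nu .$$
*This includes the case $c(V)=\infty$.*

*(b) If $SH(V)=0$, for instance if $\Sigma$ is displaceable, then*
$$\beta_N(\Sigma)=\beta_N(V)=p\,c(V)\qquad\text{for all }\nu\le N\le\infty .$$

**Corollary 3.** *Let $X$ be displaceable and let $0\le N\le\infty$.*

*(a) As $a\to-\infty$ and $b\to\infty$,*
$$\varinjlim_b\varprojlim_a SH_N^{(a,b)}(X)=0=\varprojlim_a\varinjlim_b SH_N^{(a,b)}(X).$$

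*(b) Let $m=p_1\cdots p_j$ be a product of primes, repetitions allowed, and let $\ell>(p_1+\dots+p_j)\,e(X)$. Then $T_\ell=0$ over $\mathbb Z/m$. Over $\mathbb Z$, every class in the image of $T_\ell$ is divisible by $m$.*

For finite $N$ and $X=\Sigma$, part (a) gives Theorem A of [FS] in its Hamiltonian form. The case $N=\infty$, in which the Borel limit is taken first, is false over $\mathbb Q$ (Section 6).

**Corollary 4.** *For every connected Liouville domain, the sequence $c_k(V)$ is constant for $k>n(p-1)$. This constant is finite if and only if $SH(V;\mathbb F)=0$, and then it is the action of a $p$-fold iterated closed Reeb orbit.*

So the answers to questions 1–3 are yes for every Liouville domain whose capacities are all finite.

### Method and credit

As in Irie's argument, we multiply by the unit and use that the unit is a boundary. We insert it at the vertices of a regular $p$-gon on the Floer cylinder. Such a polygon cannot be positioned $S^1$-equivariantly. The obstruction is $p$ times the generator of $H^2(\mathbb{CP}^N)$, so it can be positioned modulo $p$. The cost in action is $p\,c(X)$, whatever $N$ is.

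Cyclically symmetric products and coproducts are due to Seidel [S2] and Shelukhin–Zhao [SZ]. The cylinder with $p$ marked points underlies the quantum Steenrod operations of Seidel–Wilkins [SW]; see also [Ch]. The relation between $S^1$- and $\mathbb Z/p$-equivariant symplectic cohomology in characteristic $p$ was anticipated in [S2, 2.18–2.19]. Our lower bound is a Floer version of the computation of the Steenrod power of a point class; compare [Sh].

## 2. Preliminaries

Let $\lambda$ be the Liouville form of $M$ and $r$ the radial coordinate. A *period* is the period of a closed Reeb orbit on $\{r=1\}$. Periods form a closed, nowhere dense set. Our conventions are
$$d\lambda(X_H,\cdot)=-dH,\qquad \mathcal A_H(x)=\int x^*\lambda-\int H_t(x(t))\,dt .$$
Inputs of Floer operations sit at positive ends, where $s\to+\infty$. Almost complex structures are compatible, and of contact type at infinity. Complexes are oriented by determinant lines and are $\mathbb Z/2$-graded so that the unit is even.

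Fix a smooth nonincreasing function $\rho$ with $\rho=1$ on $(-\infty,0]$ and $\rho=0$ on $[1,\infty)$.

### 2.1 The equivariant complex

We follow [S1, §8b], [BO] and [GH, §5]. Let $E=S^{2N+1}\subset\mathbb C^{N+1}$, with the Hopf action of $S^1=\mathbb R/\mathbb Z$. The function $f(z)=\sum_{j=0}^N j|z_j|^2$ has critical circles $Z_0,\dots,Z_N$. For $w\in E$, let $z_w$ solve $\dot z=\nabla f(z)$ with $z_w(0)=w$. Then $z_w(+\infty)\in Z_j$ exactly when $w\in S^{2j+1}\setminus S^{2j-1}$.

A family $H_{z,t}:M\to\mathbb R$ with $H_{\tau z,t+\tau}=H_{z,t}$ is *admissible* if:

* outside a compact set it equals $\mu r$ plus a function of $z$, where the *slope* $\mu>0$ is not a period;
* $H_z$ is nondegenerate at the critical points $z$ of $f$;
* $H_{z_w(s),t}$ is nonincreasing in $s$ for every $w$.

The complex $FC_N(H)$ is generated by $S^1$-orbits of pairs $(z,x)$, where $z$ is critical and $x$ is a 1-periodic orbit of $H_z$. For a generic invariant family $J$, the differential counts, modulo $\mathbb R\times S^1$, the pairs $(z_w,u)$ with
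$$\partial_su+J_{z_w(s),t}\big(\partial_tu-X_{H_{z_w(s),t}}\big)=0 .$$
Write $FH_N^{(a,b)}(H)$ for the homology of $FC_N^{<b}(H)/FC_N^{<a}(H)$. Then
$$SH_N^{(a,b)}(X)=\varinjlim_{H<0\text{ on }X}FH_N^{(a,b)}(H),$$
the limit being taken along monotone continuation maps. We omit the subscript $N=0$ on $FC$ and $FH$.

### 2.2 Floer data and the unit

Let $S$ be a Riemann surface with cylindrical ends. A *Floer datum* consists of a one-form $\mathcal K\in\Omega^1(S,C^\infty(M))$ and a domain-dependent $J$. Outside a compact subset of $M$ we require
$$\mathcal K=r\alpha_1+\alpha_0,\qquad \alpha_i\in\Omega^1(S),\qquad d\alpha_1\le0. \tag{1}$$
For a solution of $(du-X_{\mathcal K})^{0,1}=0$, the function $r\circ u$ is subharmonic in that region. So solutions stay in a compact set. They satisfy the energy identity
$$0\le \operatorname{Energy}(u)=\sum\mathcal A(\text{inputs})-\sum\mathcal A(\text{outputs})+\int_S R_{\mathcal K}(u), \tag{2}$$
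where $R_{\mathcal K}$ is the curvature. If $\mathcal K=F\theta$ with $F:S\times M\to\mathbb R$ and $\theta\in\Omega^1(S)$, then $R_{\mathcal K}=d_S(F\theta)$. A datum is *monotone* if $R_{\mathcal K}\le0$.

Let $K$ be admissible for $N=0$. Its *cap* is the plane $(\mathbb R\times S^1)\cup\{s=+\infty\}$ with the one-form $\rho(s)K\,dt$. Counting rigid solutions gives the unit cycle $y\in FC(K)$, of action at most $-\min K$. The cap is monotone if $K\ge0$.

These cycles define the unit in $SH_0^{(a,b)}(X)$ for $a<0<b$. For $X\subset X'$, the restriction map preserves units, so $c(X)\le c(X')$.

The next lemma is the classical displacement argument (compare [FHW], [K], [GS]).

**Lemma 5.** $c(X)\le e(X)$.

*Proof.* Let $D_t$ be a compactly supported Hamiltonian, zero for $t$ near $0$ and $1$, whose time-one map displaces a relatively compact neighbourhood $U$ of $X$. Put $\|D\|=\int(\max D_t-\min D_t)\,dt$.

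Let $B\ge0$ be a convex function of $r$ that vanishes on a sublevel set containing $\overline U\cup\operatorname{supp}D$ and has positive slope smaller than all periods. For $L>0$ choose $Q:M\to[-L,0]$ supported in $U$, with $Q=-L$ on $X$. Set
$$K_1=L+Q+B,\qquad K_2=K_1+D_t\circ\phi_Q^{-t}.$$

The flow of $K_2$ is $\phi_Q^t\phi_D^t\phi_B^t$. By displacement, its 1-periodic orbits start at the fixed points $x\in\{B=0\}$ of $\phi_D^1$, and these lie outside $U$. If $Q$ is replaced by $\tau Q$, the $\tau$-derivative of the action of such an orbit is
$$-\int_0^1\frac{d}{dt}\big(t\,Q(\phi_D^tx)\big)\,dt=-Q(x)=0.$$
So all actions of $K_2$ are at most $L_0-L$, where $L_0$ depends only on $D$.

By (2), the linear homotopies $K_1\to K_2\to K_1$ factor the shift by $\|D\|$ for $K_1$ through the filtered homology of $K_2$. In a fixed finite window, the latter vanishes for large $L$.

Now $K_1\ge0$ and $K_1|_X=0$. A small nondegenerate perturbation $K$ of $K_1-\varepsilon$ is therefore negative on $X$, and its unit has action less than $2\varepsilon$. Given $a<0$, this unit vanishes in $FH^{(a,\|D\|+3\varepsilon)}(K)$ once $L$ is large. ∎

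### 2.3 Liouville domains

When $M$ is the completion of $V$, we use two standard facts [S1, R, BO, GH].

**(F1)** For $a<0$, the group $SH_N^{(a,b)}(V)$ is independent of $a$; call it $SH_N^{<b}(V)$. If $b>0$ is not a period, it is the total homology $FH_N(H)$ of any admissible $H$ of slope $b$. Increasing $b$ corresponds to continuation.

**(F2)** If $\delta>0$ is smaller than all periods, then
$$SH_N^{<\delta}(V)=H_*(V,\partial V)\otimes H_*(\mathbb{CP}^N).$$
For $N=0$ this is $H^*(V)$, with unit $[V]$, and $H^*(V)\to SH_0^{<b}(V)$ is a map of $H^*(V)$-modules.

## 3. Cyclic operations on the $S^1$-equivariant complex

Fix $N<\infty$ and let $\Gamma=\mathbb Z/p\subset S^1$.

### 3.1 A section modulo $p$

Lift a smooth triangulation of the lens space $E/\Gamma$ to $E$. The group $U(N+1)$ acts transitively on $E$ and commutes with $\Gamma$. After moving the triangulation by a generic unitary map, its simplices are therefore transverse to all coordinate subspheres, and to any prescribed countable family of smooth maps into $E$.

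Let $\mathcal C$ be the simplicial chain complex of $E$. It is a bounded complex of free $\mathbb F[\Gamma]$-modules. Its coinvariants $\mathcal C_\Gamma$ form the chain complex of $E/\Gamma$.

The circle bundle $\pi:E/\Gamma\to\mathbb{CP}^N$ has Euler class $\pm p\,\mathsf h$, where $\mathsf h$ is the hyperplane class. This vanishes over $\mathbb F$. By the Gysin sequence, there is a chain $\sigma\in\mathcal C_{2N}$ whose image $\bar\sigma\in\mathcal C_\Gamma$ is a cycle with
$$\pi_*[\bar\sigma]=[\mathbb{CP}^N]. \tag{3}$$

For a complex $A$, put
$$P(A)=(\mathcal C\otimes A^{\otimes p})_\Gamma ,$$
where $\Gamma$ permutes the tensor factors cyclically, with Koszul signs. If $y\in A$ is an even cycle, then $y^{\otimes p}$ is an invariant cycle. Hence $\sigma\otimes y^{\otimes p}$ is a cycle in $P(A)$. The following lemma is Steenrod's classical argument.

**Lemma 6.** *If even cycles $y,y'$ are homologous in $A$, then $\sigma\otimes y^{\otimes p}$ and $\sigma\otimes y'^{\otimes p}$ are homologous in $P(A)$.*

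*Proof.* By naturality we may take $A$ to be the cellular complex of an interval with endpoints $y,y'$. The augmentation $A^{\otimes p}\to\mathbb F$ is an equivariant quasi-isomorphism. Since $\mathcal C$ is bounded and free, $P(A)\to\mathcal C_\Gamma$ is a quasi-isomorphism. It sends both cycles to $\bar\sigma$. ∎

### 3.2 The operations

Let $q_j=(0,j/p)\in\mathbb R\times S^1$ for $j=1,\dots,p$. The group $\Gamma$ acts by rotation on each of the following surfaces.

* $S_0=\mathbb R\times S^1$.
* $S_+=S_0\setminus\{q_1,\dots,q_p\}$, with positive ends at the $q_j$.
* $S_-=(S_0\cup\{s=-\infty\})\setminus\{q_1,\dots,q_p\}$, with negative ends at the $q_j$.

We call the ends at $s=\pm\infty$ *main ends*; the surface $S_-$ has only one. The ends at the $q_j$ are *extra ends*. They are small punctured round discs, permuted by $\Gamma$, with cylindrical coordinates $(s',t')$.

A **$\Gamma$-datum** is a smooth $\Gamma$-equivariant family of Floer data $(\mathcal K_w,J_w)_{w\in E}$ satisfying (1) and the following conditions.

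* Far out on the positive main end it equals $(H_{z_w(s),t}\,dt,\ J_{z_w(s),t})$, the data defining $FC_N(H)$.
* Far out on the negative main end, if there is one, the same holds for some $H'$.
* Far out on every extra end it equals one fixed pair $(K_{t'}\,dt',\ J_{t'})$, which defines $A=FC(K)$.

A *solution over a simplex* $\Delta\subset E$ is a pair $(w,u)$ with $w\in\Delta$ and $(du-X_{\mathcal K_w})^{0,1}=0$. At a main end, $(z_w,u)$ converges to a point of a generator of the equivariant complex. We do not divide by any group action.

**Proposition 7.** *After an arbitrarily small perturbation of the $\Gamma$-datum, the signed counts of rigid solutions over simplices define chain maps*
$$\begin{aligned}
\Phi_0&:\mathcal C_\Gamma\to\operatorname{Hom}(FC_N(H),FC_N(H'))&&\text{for }S_0,\\
\Phi&:P(A)\to\operatorname{Hom}(FC_N(H),FC_N(H'))&&\text{for }S_+,\\
\Psi&:P(A^\vee)\to FC_N(H)^\vee&&\text{for }S_- .
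\end{aligned}$$
*They have the following properties.*

1. *A path of $\Gamma$-data with fixed ends gives a chain homotopy.*
2. *Gluing the same cap or the same continuation cylinder to all extra ends corresponds to composition, up to chain homotopy. So does gluing an $S^1$-invariant continuation cylinder to a main end.*
3. *Let $\varepsilon>0$. If the data and paths are monotone before perturbation, the perturbations can be chosen so that, for all these maps and homotopies, total output action exceeds total input action by at most $\varepsilon$.*
4. *For a regular $S^1$-invariant continuation datum on $S_0$ and a generic position of the triangulation, $\Phi_0(\sigma)$ is the continuation map, up to an overall sign.*

*Proof.* The domain is fixed and $M$ is exact, so the standard Fredholm, gluing and orientation theory with parameters applies. We check the points that involve the symmetry.

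*Transversality.* Prescribing the critical circles at the main ends confines $w$ to an open subset of a coordinate subsphere. This subset meets each simplex transversally. Compactly supported variations of $\mathcal K_w$ make the universal linearized operator surjective. Since $\Gamma$ acts freely on $E$, any variation near a given $w$ extends equivariantly. By the Sard–Smale theorem, a generic $\Gamma$-datum is regular over every simplex. The same holds for paths with regular endpoints.

*Compactness and gluing.* Solutions stay in a compact set by (1), have bounded energy by (2), and do not bubble. If $w_i\to w$, then $z_{w_i}\to z_w$ on compact sets. Any other piece of the limiting broken gradient line that affects the equation escapes along a main end. There it becomes part of a trajectory of the equivariant complex.

Consequently, a one-dimensional moduli space over $\Delta$ has three kinds of boundary points:

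* a solution over a codimension-one face of $\Delta$;
* a solution together with a rigid trajectory of $K$ at one extra end;
* a solution together with a rigid equivariant trajectory at a main end.

In the last case, $S^1$ acts freely and transitively on the intermediate generator. So each $S^1$-class of trajectories has exactly one representative matching the given solution. Gluing shows that each such configuration occurs once as a boundary point. Counting boundary points gives the chain map identity on $\mathcal C$, on $\mathcal C\otimes A^{\otimes p}$ and on $\mathcal C\otimes(A^\vee)^{\otimes p}$, respectively.

*Descent to coinvariants.* An element $g\in\Gamma$ identifies the solutions over $\Delta$ with those over $g\Delta$. It permutes the extra asymptotic orbits and their orientation lines cyclically, which produces the Koszul signs. It fixes the generators at the main ends: these are $S^1$-orbits, and the orientation lines along such an orbit are identified by the $S^1$-action. So the maps descend.

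Properties 1 and 2 follow from the same argument with one more parameter. For property 2 this parameter is the neck length, taken to be the same at all $p$ extra ends so that the glued datum is equivariant. Property 3 follows from (2).

For property 4, the solutions $(w,u)$ with $w\in E$ unrestricted form manifolds with a free $S^1$-action. Position the triangulation transversally to their evaluation maps $(w,u)\mapsto w$. Since $\sigma$ has codimension one, only one-dimensional components contribute to $\Phi_0(\sigma)$. These are the $S^1$-orbits counted by the continuation map. Evaluation maps each of them diffeomorphically onto a Hopf fibre. The intersection number of $\sigma$ with this fibre is the mod $p$ degree of $\sigma\to\mathbb{CP}^N$, which is $1$ by (3). ∎

## 4. Proof of Theorem 1

By Lemma 5 it remains to show $\beta_N(X)\le p\,c(X)$. We may assume $c(X)<\infty$. We may also assume $N<\infty$, since the vanishing of $T_\ell$ passes to the direct limit.

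Fix a window $a<b$, an admissible $H$ that is negative on $X$, and numbers $\kappa>c(X)$ and $0<\varepsilon<\kappa$.

**Step 1: choice of Hamiltonians.** The unit vanishes in $SH_0^{(a-b,\kappa)}(X)$. It therefore vanishes in this window for some Hamiltonian that is negative on $X$ and everywhere greater than $-\varepsilon$. Add $\varepsilon$ to that Hamiltonian, which lowers all actions. We obtain $K$ with $K\ge0$ and $K<\varepsilon$ on $X$, whose unit cycle $y\in A=FC(K)$ satisfies
$$y=y'+\partial x,\qquad x,y\in A^{<\kappa},\qquad y'\in A^{<a-b}. \tag{4}$$
Here $y'$ is an even cycle.

Choose an autonomous $G$, linear in $r$ at infinity, with
$$G\ge H_{z,t},\qquad G\ge K_t\ge0,\qquad G<\varepsilon\text{ on }X .$$
Then choose an admissible $H'$ with
$$H'\ge(p+1)G,\qquad H'\ge H+(p+1)\varepsilon,\qquad H'<(p+1)\varepsilon\text{ on }X .$$

**Step 2: a monotone datum on $S_+$.** Choose a closed $\Gamma$-invariant one-form $\theta$ on $S_+$ that equals $dt$ for $s\ge1$, equals $(p+1)\,dt$ for $s\le-1$, and equals $dt'$ on the extra ends $\{s'\ge0\}$. It exists because the input weights add up to the output weight.

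Put $\mathcal K_w=F_w\theta$, where
$$F_w=\begin{cases}
\rho(s-1)\,G+(1-\rho(s-1))\,H_{z_w(s),t}&\text{for }s\ge1,\\
\rho(s')\,G+(1-\rho(s'))\,K_{t'}&\text{on the extra ends},\\
\rho(s+2)\,\dfrac{H'_{z_w(s),t}}{p+1}+(1-\rho(s+2))\,G&\text{for }s\le-1,\\
G&\text{elsewhere.}
\end{cases}$$
On every end, $F_w$ is nonincreasing in the cylindrical coordinate. Elsewhere the curvature is $G\,d\theta=0$. So the datum is monotone.

Equivariant almost complex structures, and paths between them, exist because the space of choices is contractible and $\Gamma$ acts freely on $E$. Let $\Phi$ be the resulting operation.

**Step 3: inserting $p$ units gives continuation.** Glue the cap of $K$ into each extra end. The caps are monotone, so the result is a monotone $\Gamma$-datum on $S_0$. By property 2, its operation $\Phi_0(\sigma)$ is homotopic to $\Phi(\sigma\otimes y^{\otimes p})$. We deform this datum in two stages.

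On each filled disc the one-form is $F\,dt'$, where $F$ is nonincreasing in $s'$ and goes from $G$ to $0$. Interpolate linearly between $F$ and $\rho(s')G$. This preserves monotonicity and equivariance.

On $\{|s|\le1\}$ the one-form is now $G\theta'$, where $\theta'$ is smooth and $\Gamma$-invariant and $d\theta'\le0$. Interpolate linearly between $\theta'$ and $(1+p\rho(s))\,dt$. This preserves monotonicity because $G\ge0$.

The final one-form is an $S^1$-invariant monotone homotopy from $H$ to $H'$. Equip it with a regular invariant $J$. This choice does not involve the triangulation, so we may assume the triangulation was positioned as in property 4. Let $\iota:FC_N(H)\to FC_N(H')$ be the continuation map. Proposition 7 gives
$$\iota\simeq\pm\Phi(\sigma\otimes y^{\otimes p}), \tag{5}$$
by a chain homotopy that raises action by at most $\varepsilon$.

**Step 4: the null-homotopy.** Apply Lemma 6 to the subcomplex $A^{<\kappa}$. By (4), there is a chain $\chi\in P(A^{<\kappa})$ with
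$$\partial\chi=\sigma\otimes y^{\otimes p}-\sigma\otimes y'^{\otimes p}.$$
Put $\ell'=p\kappa+\varepsilon$. By property 3, $\Phi(\chi)$ raises action by at most $\ell'$. Together with (5), this shows that
$$\iota\simeq\pm\Phi(\sigma\otimes y'^{\otimes p})$$
by a homotopy that raises action by at most $\ell'$.

The map on the right sends $FC_N^{<b}(H)$ to chains of action less than $b+p(a-b)+\varepsilon$, which is less than $a+\ell'$. Hence
$$\iota_*:FH_N^{(a,b)}(H)\to FH_N^{(a+\ell',b+\ell')}(H')$$
is zero.

Finally, put $H''=H'-(p+1)\varepsilon$. It is negative on $X$ and satisfies $H''\ge H$. Its complex is that of $H'$ with all actions increased by $(p+1)\varepsilon$. So every class of $SH_N^{(a,b)}(X)$ that comes from $H$ is killed by $T_\ell$, where
$$\ell=p\kappa+(p+2)\varepsilon .$$
This number is independent of $H$, $a$, $b$ and $N$. Letting $\kappa\downarrow c(X)$ and $\varepsilon\downarrow0$ proves the theorem. ∎

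## 5. The lower bound

Now let $M$ be the completion of the connected domain $V^{2n}$, and let $\nu=n(p-1)$.

**Proposition 8.** *If $\nu\le N\le\infty$ and $0<b<p\,c(V)$, then the image of $[V]\otimes[\mathbb{CP}^\nu]$ in $SH_N^{<b}(V)$ is nonzero.*

*Proof.* It suffices to treat finite $N$. After increasing $b$, we may assume $b=p\kappa$, where $\kappa<c(V)$ and neither $\kappa$ nor $p\kappa$ is a period. We construct a functional that detects the class.

**Step 1: a non-equivariant functional.** Choose a Morse function $K_0$ on $M$ that is linear of slope $\delta>0$ on $\{r\ge1\}$ and has a unique local minimum $x_0$. Arrange that
$$K_0=K_0(x_0)+\pi\gamma|x|^2$$
in Darboux coordinates at $x_0$. Choose an autonomous $J$, equal to $i$ near $x_0$, whose metric is Morse–Smale for $K_0$.

Scale $K_0$ down so that $p\gamma<1$, $\delta<\kappa$, and $p\delta$ is smaller than all periods. After further scaling, the Floer complexes of $K_0$ and $H_0=pK_0$ are their Morse complexes [SaZ].

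Regard $H_0$ as an admissible family independent of $(z,t)$. The generator $\mathbf x=Z_\nu\times\{x_0\}$ of $FC_N(H_0)$ represents $[V]\otimes[\mathbb{CP}^\nu]$. The coefficient of $x_0$ is a cocycle $x_0^*$ on $FC(K_0)$. It induces the projection $H^*(V)\to H^0(V)=\mathbb F$.

Let $K$ be nondegenerate of slope $\kappa$, and let $\iota:FC(K_0)\to FC(K)$ be the continuation map. By (F2), $\ker\iota_*$ is an ideal of $H^*(V)$. It is proper because $\kappa<c(V)$. Every class with nonzero degree-zero part is invertible, so $\ker\iota_*\subset H^{>0}(V)$. Hence there is an even cocycle $\eta\in FC(K)^\vee$ with
$$[\eta\circ\iota]=[x_0^*]. \tag{6}$$

**Step 2: an equivariant functional.** Let $H$ be admissible of slope $p\kappa$. A $\Gamma$-datum on $S_-$ exists whenever the input slope is at most $p$ times the output slope. Any two such data with the same ends are joined by a path, since condition (1) is convex. Write $\Psi_{H,K}$ for the operation with input $H$ and outputs $K$, and similarly for other pairs.

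Let $\iota':FC_N(H_0)\to FC_N(H)$ be the continuation map. Properties 1 and 2, followed by (6) and Lemma 6, give the following equalities in the cohomology of $FC_N(H_0)^\vee$:
$$\begin{aligned}
\big[\Psi_{H,K}(\sigma\otimes\eta^{\otimes p})\circ\iota'\big]
&=\big[\Psi_{H_0,K}(\sigma\otimes\eta^{\otimes p})\big]\\
&=\big[\Psi_{H_0,K_0}(\sigma\otimes(\eta\circ\iota)^{\otimes p})\big]\\
&=\big[\Psi_{H_0,K_0}(\sigma\otimes(x_0^*)^{\otimes p})\big].
\end{aligned}$$
By (F1), we must show $\iota'_*[\mathbf x]\neq0$. So it is enough to prove
$$\Psi_{H_0,K_0}\big(\sigma\otimes(x_0^*)^{\otimes p}\big)(\mathbf x)\ne0. \tag{7}$$
The left side counts solutions that converge to $x_0$ at every end and have $w\in S^{2\nu+1}\setminus S^{2\nu-1}$.

**Step 3: the unperturbed equation.** The coordinate $\zeta=e^{2\pi(s+it)}$ identifies $S_-$ with $\mathbb C\setminus\{\zeta^p=1\}$. Put
$$\theta=\frac1{2\pi}\,d\arg(\zeta^p-1)+dg .$$
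Here $g$ is a smooth $\Gamma$-invariant function on $\mathbb{CP}^1$, chosen so that $\theta=p\,dt$ far out on the main end and $\theta=dt'$ far out on the extra ends. Use the datum $(K_0\theta,J)$, which is independent of $w$ and has zero curvature.

By (2), a solution that converges to $x_0$ at every end has zero energy. Thus $du=X_{K_0}\otimes\theta$. So $K_0\circ u$ is constant, which forces $u\equiv x_0$.

The linearized operator at this solution acts on maps $\xi:S_-\to\mathbb C^n$ by
$$\mathcal D\xi=\bar\partial\xi-2\pi i\gamma\,\theta^{0,1}\xi=\psi^{-1}\bar\partial(\psi\xi),
\qquad \psi=|\zeta^p-1|^{\gamma}e^{-2\pi i\gamma g}.$$
The function $\psi$ is $\Gamma$-invariant. So $\mathcal D$ is equivariantly conjugate to the standard operator $\bar\partial$ with weights. The weights require vanishing of order $\gamma$ at each $q_j$ and allow growth of order $p\gamma$ at $\infty$.

Since $0<\gamma<p\gamma<1$, the kernel and cokernel of $\mathcal D$ are $H^0$ and $H^1$ of $\mathcal O(-q_1-\dots-q_p)^{\oplus n}$ on $\mathbb{CP}^1$. The exact sequence
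$$0\to\mathcal O(-q_1-\dots-q_p)\to\mathcal O\to\bigoplus_j\mathbb C_{q_j}\to0$$
gives
$$\ker\mathcal D=0,\qquad \operatorname{coker}\mathcal D\cong(\mathbb C[\Gamma]/\mathbb C)^{\oplus n}.$$
Each nontrivial character of $\Gamma$ occurs $n$ times in the cokernel. The bundle $\mathrm{Ob}=E\times_\Gamma\operatorname{coker}\mathcal D$ over $E/\Gamma$ therefore has Euler class
$$\operatorname{eu}(\mathrm{Ob})=\pm\big((p-1)!\big)^n\,\pi^*\mathsf h^{\nu}. \tag{8}$$

**Step 4: the count.** Make a small equivariant perturbation of $K_0\theta$, compactly supported in $S_-\times M$, that is regular in the sense of Proposition 7. The data on the ends do not depend on $w$, so this is a smooth Fredholm problem over all of $E$.

Solutions that converge to $x_0$ at every end have small energy by (2), so they cannot break. By compactness, they are close to the constant map.

Fix a $\Gamma$-invariant complement of $\operatorname{im}\mathcal D$. Since $\mathcal D$ is injective, the implicit function theorem gives, for each $w$, a unique nearby map that solves the equation modulo this complement. The remaining error is a smooth equivariant map $E\to\operatorname{coker}\mathcal D$, that is, a section $\mathfrak s$ of $\mathrm{Ob}$. Its zeros are the solutions. Regularity corresponds to transversality of $\mathfrak s$, and orientations agree up to an overall sign. This is the usual obstruction bundle description [MS, §7.2].

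For dimension reasons, $\mathfrak s$ has no zeros on $\bar\sigma\cap(S^{2\nu-1}/\Gamma)$. So the left side of (7) is, up to sign, the intersection number of $\bar\sigma$, $S^{2\nu+1}/\Gamma$ and $\mathfrak s^{-1}(0)$. By (8) and (3), it equals
$$\pm\big\langle\pi^*\mathsf h^{N-\nu}\smile\operatorname{eu}(\mathrm{Ob}),[\bar\sigma]\big\rangle
=\pm\big((p-1)!\big)^n\big\langle\mathsf h^N,[\mathbb{CP}^N]\big\rangle .$$
This is nonzero in $\mathbb F$, which proves (7). ∎

## 6. Proofs of Theorem 2 and the corollaries

**Proof of Theorem 2(a).** Suppose $\ell>p\,c(V)$. Apply Theorem 1 to $X=V$ in a window $(a,\delta)$ with $a<-\ell$ and $\delta>0$ small. By (F1), the map $SH_N^{<\delta}(V)\to SH_N^{<\delta+\ell}(V)$ is zero for all $N\le\infty$. Hence $c_k(V)\le p\,c(V)$ for all $k$.

Proposition 8 gives $c_{\nu+1}(V)\ge p\,c(V)$, also when $c(V)=\infty$. Since $c_k(V)$ is nondecreasing in $k$, equality holds for all $k>\nu$. ∎

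**Proof of Theorem 2(b).** The upper bounds follow from Theorem 1 and $c(\Sigma)\le c(V)$.

For the lower bounds, we first recall why the restriction map
$$SH_N^{(a,b)}(V)\to SH_N^{(a,b)}(\Sigma) \tag{9}$$
is an isomorphism when $0<a<b$ are not periods. A cofinal family for $\Sigma$ consists of small perturbations of Hamiltonians $h(r)-\varepsilon$ with $0<\varepsilon<a$. Here $h\ge0$ is constant on $V$ away from a collar, nonincreasing for $r\le1$, zero near $r=1$, and convex for $r\ge1$.

Multiply $h|_V$ by $\tau\in[0,1]$. This is a monotone homotopy, and $\tau=0$ gives a cofinal family for $V$. During the homotopy, orbits in $V$ have action $\tau(rh'-h)+\varepsilon\le\varepsilon<a$, and the other orbits do not change. No action value crosses $a$ or $b$, so continuation is an isomorphism in this window.

Now let $0\le\ell<p\,c(V)$. Choose a small $\delta>0$ with $\delta+\ell<p\,c(V)$, and let
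$$\xi=[V]\otimes[\mathbb{CP}^\nu]\in SH_N^{<\delta}(V).$$
Since $c(V)<\infty$, Theorem 1 shows that $\xi$ dies in $SH_N^{<b}(V)$ for some $b$. We may arrange that $\delta+\ell$, $b$ and $b+\ell$ are not periods.

By the long exact sequence, $\xi$ is the image of some $\tilde\xi\in SH_N^{(\delta,b)}(V)$ under the connecting map. The connecting map sends $T_\ell\tilde\xi$ to the image of $\xi$ in $SH_N^{<\delta+\ell}(V)$, which is nonzero by Proposition 8. So $T_\ell\ne0$ for $V$. By (9), the same holds for $\Sigma$. ∎

**Proof of Corollary 3.** (a) Fix $\ell>p\,e(X)$. Let $(\xi_a)_a\in\varprojlim_a SH_N^{(a,b)}(X)$. The image of $\xi_a$ in $SH_N^{(a,b+\ell)}(X)$ is $T_\ell\xi_{a-\ell}=0$. So the first limit vanishes. In the inverse system $a\mapsto\varinjlim_bSH_N^{(a,b)}(X)$, the transition map from $a-\ell$ to $a$ is zero. So the second limit vanishes.

(b) Shift maps commute with the long exact coefficient sequences of
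$$0\to\mathbb Z\xrightarrow{\,p_1\,}\mathbb Z\to\mathbb Z/p_1\to0,
\qquad 0\to\mathbb Z/(m/p_1)\to\mathbb Z/m\to\mathbb Z/p_1\to0 .$$
Shift by more than $p_1e(X)$. By Theorem 1, an integral class becomes divisible by $p_1$, and a class over $\mathbb Z/m$ comes from a class over $\mathbb Z/(m/p_1)$. Now repeat with $p_2,\dots,p_j$. ∎

**Proof of Corollary 4.** Everything except the last assertion follows from Theorem 2(a). By (F1) and (F2), $SH_0^{<b}(V)$ is locally constant in $b>0$ away from periods, and the unit is nonzero for small $b$. So if $c(V)$ is finite, it is the period of a closed Reeb orbit. The $p$-fold iterate of that orbit has action $p\,c(V)$. ∎

### Sharpness

**The range $k>n(p-1)$ is optimal.** Let $V$ be the ball with $c(V)=1$, and let $p-1<\kappa<p$. The Hamiltonian $\pi\kappa|x|^2$ has a single 1-periodic orbit, of Conley–Zehnder index $n+2\nu$. So $SH_\infty^{<\kappa}(V)$ vanishes in lower degrees. The class $[V]\otimes[\mathbb{CP}^{\nu-1}]$ has degree $n+2\nu-2$. Hence $c_\nu(V)\le p-1<p\,c(V)$.

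**Positive characteristic is necessary.** Over $\mathbb Q$, the same ball has $c_k=\lceil k/n\rceil$ [GH]. The connecting map argument in the proof of Theorem 2(b) then gives $\beta_\infty(\partial V;\mathbb Q)=\infty$, although $\partial V$ is displaceable.

Corollary 3(a) also fails over $\mathbb Q$ for $N=\infty$. Consider the boundary of an irrational ellipsoid. In sufficiently negative degrees, only negatively traversed Reeb orbits contribute to the action spectral sequence. Over $\mathbb Q$ each contributes one generator, and their degrees are distinct and of the same parity. Nothing can cancel, so both limits are nonzero.
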